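\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\bm x}
\newcommand{\br}{\bm r}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathds 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\uTr}{\underline{\operatorname{Tr}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\coul}{\star|\cdot|^{-1}}

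\begin{document}

\title{A short proof of mean--field stability for junctions of quasi 1D Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two periodic wires joined end to end form an infinite Coulomb system with no translation symmetry. Cao proved that, when the Fermi levels of the wires lie in a common gap, this system has a reduced Hartree--Fock ground state whose density does not depend on the reference state used to renormalize the energy. We give a short, self-contained proof, which includes the construction of the energy, the existence of minimizers and the self-consistent equation. One pointwise locality estimate controls the reference state. Ground states are then characterized by conditions that do not involve the reference state, so two renormalized energies never have to be compared. The argument needs no symmetry of the nuclei and no smoothness of the cut-off function.
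\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Physical background and earlier work}

A nanotube or a polymer is periodic in one direction, but its electrons move and interact in three-dimensional space. A junction is obtained by joining the left half of one such system to the right half of another. We call the two periodic systems the \emph{leads}. Their periods need not be commensurable.

We work in the reduced Hartree--Fock (rHF) model~\cite{Sol}. For crystals this model was studied by Catto, Le Bris and Lions~\cite{CLL}. Polymers were treated in Thomas--Fermi type theories in~\cite{BL}, and homogeneous wires in the rHF theory in~\cite{BLMM}. When periodicity is broken locally, the energy has to be measured from a reference state. Hainzl, Lewin and S\'er\'e did this for the Dirac sea by means of a generalized trace~\cite{HLS1,HLS2}, and Canc\`es, Deleurence and Lewin did it for a crystal with a defect~\cite{CDL}.

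A junction has no canonical reference state. Cao~\cite{Cao} builds one by interpolating between the potentials of the leads with a cut-off function $\chi$. The main result of~\cite{Cao} is that a ground state exists, solves a self-consistent equation, and has a density independent of $\chi$ (Theorem~3.6, with Proposition~3.5 and Corollary~3.6.1; we use the numbering of the arXiv version).

The proof in~\cite{Cao} is the only one we know of. It controls the reference state through specially built Weyl sequences and Schatten class interpolation, and imports the variational theory from~\cite{CDL}. It then compares the energies associated with two cut-off functions. This last step needs the invariance of the generalized trace under a change of projector~\cite[Lemma~1]{HLS1} and the higher regularity of minimizers~\cite[Proposition~2]{CDL}.

\subsection{Summary of the results and of the method}

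We prove Cao's result, in a more general form, as Theorem~\ref{thm:main}. Section~\ref{sec:per} describes the leads, Section~\ref{sec:junc} describes the junction, and Section~\ref{sec:proofs} contains all the proofs. No result of~\cite{Cao,CDL,HLS1,HLS2} is used. There are three simplifications.

First, the square root of the density of a projector $P$ at a point $\bx$ is the norm of the linear form $f\mapsto(Pf)(\bx)$. A weighted resolvent bound therefore gives pointwise estimates on densities (Lemma~\ref{lem:local}). This one lemma yields both the decay away from the wire and the convergence to the periodic densities along it.

Second, we compute the potential of the defect charge by interpolating between the leads across a cone rather than a slab. The error in Poisson's equation is then $O(|\bx|^{-3})$, even if the leads have a transverse dipole moment (Lemma~\ref{lem:Phi}). This removes the symmetry hypothesis of~\cite{Cao}.

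Third, we show that the self-consistent equation is sufficient for minimality as well as necessary. Necessity comes from finite-rank variations. Sufficiency follows because the linearized problem has a minimizer, and any two solutions of its Euler--Lagrange equation differ only on a kernel (Proposition~\ref{prop:lin}). Neither the set of admissible states nor the mean--field operator of a given state depends on $\chi$, so the ground states do not either.

The model and the theorem are due to Cao, and several of our tools are borrowed. Lemma~\ref{lem:local} is a form of the nearsightedness principle of Prodan and Kohn~\cite{PK}, proved by the method of Combes and Thomas~\cite{CT}. Proposition~\ref{prop:gap} uses the standard partition of unity method~\cite[Chapter~3]{CFKS}; see~\cite{Kor} for one-dimensional junctions. The inequality $Q^2\le Q^{++}-Q^{--}$ comes from~\cite{BBHS}, the commutator bound~\eqref{eq:comm} from~\cite{CDL}, and the Hilbert--Schmidt comparison of two reference states from~\cite{Cao}. Convexity is used as in~\cite{HLS2,CDL}, and finite-rank variations are classical in Hartree--Fock theory; see for instance~\cite{BFHS}.

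\section{The periodic systems in the reduced Hartree--Fock model}
\label{sec:per}

We write $\bx=(x,\br)\in\R\times\R^2$, $\jb{y}=(1+|y|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. Operators act on $L^2=L^2(\R^3;\mathbb C)$, while potentials and charge densities are real. The trace class and the Hilbert--Schmidt class are $\gS_1$ and $\gS_2$, and $\rho_\gamma$ is the density of a locally trace class operator $\gamma$. The positive constants $C$ and $c$ may change from line to line.

\subsection{Preliminaries}

\paragraph{Coulomb energy.}
Let $\cC'=\{W\in L^6(\R^3):\nabla W\in L^2\}$, the completion of $C_c^\infty(\R^3)$ for the norm $\|\nabla W\|_{L^2}$. Its dual is the Coulomb space $\cC$, which contains $L^{6/5}(\R^3)$ by Sobolev's inequality. For $\rho\in\cC$, we denote by $\rho\coul$ the solution in $\cC'$ of $-\Delta W=4\pi\rho$. Then $D(\rho',\rho)=\langle\rho',\rho\coul\rangle$ is a scalar product on $\cC$, and completing the square gives
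\begin{equation}\label{eq:legendre}
\frac12D(\rho,\rho)=\sup_{W\in\cC'}\Big\{\langle\rho,W\rangle-\frac1{8\pi}\|\nabla W\|_{L^2}^2\Big\}.
\end{equation}

\paragraph{Schr\"odinger operators.}
We use two standard facts:
\begin{equation}\label{eq:std}
\|g\Lambda^{-2}\|_{\gS_2}=C\|g\|_{L^2};\qquad
W\Lambda^{-1}\text{ is compact, with norm at most }C\|W\|_{L^6},
\end{equation}
for $g\in L^2$ and $W\in L^6$. The first is read off the integral kernel, and the second follows from the Sobolev and Rellich theorems.

Let $H=-\frac12\Delta+V$ with $V$ bounded. By~\eqref{eq:std}, adding a potential in $L^6$ preserves the domain $H^2$, the form domain $H^1$ and the essential spectrum. For $\lambda\in\R\setminus\sigma(H)$,
\begin{equation}\label{eq:cauchy}
P:=\one_{(-\infty,\lambda)}(H)=\frac1{2\pi\rmi}\oint R(z)\,dz,\qquad R(z)=(z-H)^{-1},
\end{equation}
where the contour is a circle crossing the real axis at $\lambda$ and below $\sigma(H)$. On this circle $R(z)$ is uniformly bounded from $L^2$ to $H^2$. In particular, $P$ is bounded from $L^2$ to $H^2$.

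\begin{lemma}[Locality of the density]\label{lem:local}
The projector~\eqref{eq:cauchy} has a bounded density $\rho_P$, with the following properties.
\begin{enumerate}
\item Let $V'$ be bounded and equal to $V$ outside a set $E$. Suppose that $\lambda\notin\sigma(-\frac12\Delta+V')$, and let $P'$ be the corresponding projector. Then
\[
|\rho_P(\bx)-\rho_{P'}(\bx)|\le C\rme^{-c\,\mathrm{dist}(\bx,E)}.
\]
\item If $V\to0$ as $|\br|\to\infty$, uniformly in $x$, then $\rho_P(\bx)\le C\rme^{-c|\br|}$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{pf:local}.

\subsection{The two leads}

For $s\in\{L,R\}$, the nuclear density $\mu_s$ is bounded, $a_s$-periodic in $x$, and zero for large $|\br|$. As in~\cite[Section~3.1]{Cao}, the data of the junction problem are two self-consistent periodic states with a common gap.

\begin{assumption}\label{as:lead}
For $s\in\{L,R\}$, the potential $V_s$ is bounded, $a_s$-periodic in $x$, and tends to $0$ as $|\br|\to\infty$, uniformly in $x$. It satisfies $-\Delta V_s=4\pi(\rho_s-\mu_s)$, where $\rho_s$ is the density of $\one_{(-\infty,\epsilon_s]}(H_s)$ and $H_s=-\frac12\Delta+V_s$.
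\end{assumption}

\begin{assumption}\label{as:gap}
The Fermi levels $\epsilon_L,\epsilon_R$ belong to an open interval $I$ disjoint from $\sigma(H_L)\cup\sigma(H_R)$.
\end{assumption}

\begin{lemma}[Decay of the periodic potentials]\label{lem:V}
Under Assumptions~\ref{as:lead} and~\ref{as:gap}, $|V_s|\le C\jb{\br}^{-1}$ and $|\nabla V_s|\le C\jb{\br}^{-2}$.
\end{lemma}

This is proved in Section~\ref{pf:V}.

The rest of this section only serves to check that the leads of~\cite{Cao} satisfy Assumption~\ref{as:lead}. Drop the index $s$. Let $\Gamma=[-a/2,a/2)\times\R^2$ and $Z=\int_\Gamma\mu$, and let $\uTr$ be the trace per cell. In~\cite{Cao}, a lead is a minimizer of
\begin{equation}\label{eq:per}
\uTr\big(-\tfrac12\Delta\gamma\big)+\tfrac12D_\Gamma(\rho_\gamma-\mu,\rho_\gamma-\mu)
\end{equation}
among periodic operators $0\le\gamma\le1$ with $\uTr\,\gamma=Z$. It is assumed there that $\int_\Gamma|\br|\rho_\gamma<\infty$ and that Assumption~\ref{as:gap} holds. Here $D_\Gamma$ is the Coulomb energy per cell. For neutral $f,g\in L^2(\Gamma)$ with $|\br|f,|\br|g\in L^1(\Gamma)$, it equals $\int_\Gamma(f\star_\Gamma G)g$, where
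\[
G(x,\br)=-\frac2a\log|\br|+\frac4a\sum_{n\ge1}K_0\Big(\frac{2\pi n|\br|}a\Big)\cos\frac{2\pi nx}a
\]
is the periodic Green's function and $K_0$ is the modified Bessel function.

\begin{lemma}\label{lem:per}
Let $\gamma$ minimize~\eqref{eq:per}, with $\int_\Gamma|\br|\rho_\gamma<\infty$. Then $V=(\rho_\gamma-\mu)\star_\Gamma G$ is bounded and tends to $0$ as $|\br|\to\infty$, uniformly in $x$. Let $\epsilon$ be a Fermi level of $H=-\frac12\Delta+V$, that is, $\uTr\,\one_{(-\infty,\epsilon]}(H)=Z$. If $\epsilon\notin\sigma(H)$, then $\gamma=\one_{(-\infty,\epsilon]}(H)$.
\end{lemma}

The proof is in Section~\ref{pf:per}.

\section{Mean--field stability of the junction}
\label{sec:junc}

Assumptions~\ref{as:lead} and~\ref{as:gap} hold throughout this section.

\subsection{The junction and its reference states}

The nuclear density of the junction is
\[
\mu_J=\one_{x\le0}\,\mu_L+\one_{x>0}\,\mu_R+v,\qquad v\in L^{6/5}(\R^3).
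\]
Let $\mathcal X$ be the set of measurable functions $\chi:\R^3\to[0,1]$ equal to $1$ for $x\le-a_L/2$ and to $0$ for $x\ge a_R/2$. For $\chi\in\mathcal X$, set
\[
V_\chi=\chi^2V_L+(1-\chi^2)V_R,\qquad H_\chi=-\tfrac12\Delta+V_\chi.
\]

\begin{prop}[Persistence of the gap]\label{prop:gap}
For every $\chi\in\mathcal X$, $\sigma_{\rm ess}(H_\chi)\cap I=\emptyset$.
\end{prop}

See Section~\ref{pf:gap} for the proof. Fix $\epsilon_F\in I$; the choice in~\cite{Cao} is $\max(\epsilon_L,\epsilon_R)$. The reference state is
\[
\gamma_\chi=\one_{(-\infty,\epsilon_F)}(H_\chi).
\]
By Proposition~\ref{prop:gap}, it has the form~\eqref{eq:cauchy} for every $\lambda<\epsilon_F$ close enough to $\epsilon_F$. We denote its density by $\rho_\chi$. This state would be self-consistent if the nuclear density were $\rho_\chi+\frac1{4\pi}\Delta V_\chi$. The defect charge is therefore the distribution
\begin{equation}\label{eq:nu}
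\nu_\chi=\mu_J-\rho_\chi-\frac1{4\pi}\Delta V_\chi.
\end{equation}
Its potential belongs to the space
\[
\cW=\cC'+\big\{W:\jb{\bx}W\in L^\infty(\R^3)\big\}\subset L^6(\R^3).
\]

\begin{lemma}[Potential of the defect charge]\label{lem:Phi}
The equation $-\Delta\Phi_\chi=4\pi\nu_\chi$ has a unique solution in $L^6(\R^3)$, and $\Phi_\chi\in\cW$.
\end{lemma}

This is proved in Section~\ref{pf:Phi}.

\subsection{The perturbative states and their energy}

Write $P=\gamma_\chi$, $P^\perp=1-P$, $Q^{++}=P^\perp QP^\perp$ and $Q^{--}=PQP$. Let $\cB$ be the set of self-adjoint operators $0\le\gamma\le1$. It is compact and metrizable in the weak operator topology. The admissible perturbations form the convex set
\[
\cK_\chi=\big\{Q:\ P+Q\in\cB,\ \ \Lambda Q\in\gS_2,\ \ \Lambda Q^{++}\Lambda\in\gS_1,\ \ \Lambda Q^{--}\Lambda\in\gS_1\big\}.
\]
For $Q\in\cK_\chi$ and $A=\alpha H_\chi+\beta+W$, with $\alpha,\beta\in\R$ and $W\in\cW$, the generalized trace is
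\begin{equation}\label{eq:tr}
\Tr_\chi(AQ)=\Tr\Big(\Lambda^{-1}A\Lambda^{-1}\,\Lambda(Q^{++}+Q^{--})\Lambda\Big)+2\re\Tr\big(P^\perp AP\,Q\big).
\end{equation}
Since $P^\perp AP=P^\perp WP$, the first item of the next lemma shows that this is well defined.

\begin{lemma}[Admissible states]\label{lem:states}
\leavevmode
\begin{enumerate}
\item For every $W\in\cW$, $P^\perp WP\in\gS_2$.
\item Every $Q\in\cK_\chi$ is locally trace class, $\rho_Q\in\cC$, and $\Tr_\chi(WQ)=\langle\rho_Q,W\rangle$ for all $W\in\cC'$.
\item The set $\cS=\gamma_\chi+\cK_\chi$ does not depend on $\chi\in\mathcal X$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{pf:states}. Given a chemical potential $\kappa\in I$, we consider the problem
\begin{equation}\label{eq:min}
\inf_{Q\in\cK_\chi}\Big\{\Tr_\chi\big((H_\chi-\kappa)Q\big)-\Tr_\chi(\Phi_\chi Q)+\frac12D(\rho_Q,\rho_Q)\Big\}.
\end{equation}

\begin{remark}
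This is the minimization problem of~\cite[Section~3.3]{Cao}. Indeed, for $\lambda$ slightly below $\epsilon_F$ we have $H_\chi-\lambda=(P^\perp-P)|H_\chi-\lambda|$, so that
\[
\Tr_\chi\big((H_\chi-\lambda)Q\big)=\Tr\big(|H_\chi-\lambda|^{1/2}(Q^{++}-Q^{--})|H_\chi-\lambda|^{1/2}\big),
\]
which is the kinetic term used there. The second term of~\eqref{eq:min} appears there as $D(\rho_Q,\nu_\chi)$, and a symmetry condition is imposed on the nuclei in order to have $\nu_\chi\in\cC$. Whenever $\nu_\chi\in\cC$, Lemma~\ref{lem:Phi} gives $\Phi_\chi=\nu_\chi\coul$, and Lemma~\ref{lem:states} gives $\Tr_\chi(\Phi_\chi Q)=D(\rho_Q,\nu_\chi)$.
\end{remark}

\subsection{Ground states of the junction}

We first solve the problem without the quadratic term. For $W\in\cW$, define $\cL_W:\cB\to\R\cup\{+\infty\}$ by
\[
\cL_W(\gamma)=\Tr_\chi\big((H_\chi+W-\kappa)(\gamma-\gamma_\chi)\big)\ \text{ if }\gamma\in\cS,\qquad \cL_W(\gamma)=+\infty\ \text{ otherwise}.
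\]

\begin{prop}[The linear problem]\label{prop:lin}
Let $W\in\cW$, $\kappa\in I$ and $A=H_\chi+W-\kappa$. Then $\operatorname{Ker}A$ has finite dimension, and $\cL_W$ is weakly lower semicontinuous on $\cB$. Its minimizers are exactly the operators
\begin{equation}\label{eq:aufbau}
\gamma=\one_{(-\infty,0)}(A)+\delta,\qquad 0\le\delta\le1,\quad\operatorname{Ran}\delta\subset\operatorname{Ker}A.
\end{equation}
\end{prop}

The proof is given in Section~\ref{pf:lin}. In Section~\ref{pf:main} we deduce the main result from it.

\begin{theorem}[Existence, uniqueness of the density, and independence of the reference state]\label{thm:main}
Suppose that Assumptions~\ref{as:lead} and~\ref{as:gap} hold. Let $v\in L^{6/5}(\R^3)$ and $\kappa\in I$.
\begin{enumerate}
\item For every $\chi\in\mathcal X$, the problem~\eqref{eq:min} has a minimizer, and all its minimizers have the same density.
\item An operator $Q\in\cK_\chi$ is a minimizer if and only if
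\begin{equation}\label{eq:scf}
\gamma_\chi+Q=\one_{(-\infty,\kappa)}(H_Q)+\delta,\qquad H_Q=H_\chi+\rho_Q\coul-\Phi_\chi,
\end{equation}
with $0\le\delta\le1$ and $\operatorname{Ran}\delta\subset\operatorname{Ker}(H_Q-\kappa)$. Such a $\delta$ has finite rank.
\item The set of ground states $\{\gamma_\chi+Q:Q\text{ minimizes~\eqref{eq:min}}\}$ does not depend on $\chi\in\mathcal X$. Neither do their common density $\rho_J=\rho_\chi+\rho_Q$ and their mean--field operator $H_Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{Cao} the energy is minimized with $\kappa$ slightly below $\epsilon_F$, the same value being used for the two cut-off functions that are compared, and the self-consistent equation is written at the level $\epsilon_F$. Theorem~\ref{thm:main} applies to both values, and $\kappa$ may be an eigenvalue of $H_\chi$.
\end{remark}

\section{Proofs}
\label{sec:proofs}

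We fix a smooth function $j:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$.

\subsection{Proof of Lemma~\ref{lem:local}}
\label{pf:local}

The space $H^2(\R^3)$ embeds in the bounded continuous functions. Hence the linear form $f\mapsto(Pf)(\bx)$ is bounded on $L^2$, uniformly in $\bx$. Since $P=PP^*$, the square of its norm is $\int|P(\bx,\bm y)|^2d\bm y=\rho_P(\bx)$. So $\rho_P$ is bounded.

Fix $\bx_0$, and let $w(\bx)=\rme^{-\eta\jb{\bx-\bx_0}}$ with $0<\eta\le1$. Then $|\nabla w|+|\Delta w|\le C\eta w$. For $u\in H^2$ and $z$ on the contour, it follows that
\[
\|wu\|_{H^2}\le C\|(z-H)wu\|_{L^2}\le C\|w(z-H)u\|_{L^2}+C\eta\|wu\|_{H^1},
\]
with $C$ independent of $\bx_0$, $z$ and $\eta$. We fix $\eta$ small enough to absorb the last term, and obtain $|u(\bx_0)|\le C\|w(z-H)u\|_{L^2}$.

Take a common contour for $P$ and $P'$, and let $R'$ be the resolvent associated with $V'$. We apply the last bound to $u=(R-R')f=R(V-V')R'f$ and integrate in $z$:
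\[
|((P-P')f)(\bx_0)|\le C\|w(V-V')\|_{L^\infty}\|f\|_{L^2}\le C\rme^{-\eta\,\mathrm{dist}(\bx_0,E)}\|f\|_{L^2}.
\]
By the triangle inequality, $|\sqrt{\rho_P}-\sqrt{\rho_{P'}}|(\bx_0)\le C\rme^{-\eta\,\mathrm{dist}(\bx_0,E)}$. Both densities are bounded, so the first assertion follows.

For the second, translating Weyl sequences of $-\frac12\Delta$ to large $|\br|$ shows that $[0,\infty)\subset\sigma(H)$. Hence $\lambda<0$. Take $V'=V\one_{|\br|>\ell}$, with $\ell$ so large that $|V'|\le|\lambda|/2$. Then $\lambda$ lies below the spectrum of $-\frac12\Delta+V'$, so $P'=0$, and the first assertion applies with $E=\{|\br|\le\ell\}$.\qed

\subsection{Proof of Lemma~\ref{lem:V}}
\label{pf:V}

Drop the index $s$. By Lemma~\ref{lem:local}, $q=\rho-\mu$ is $O(\rme^{-c|\br|})$. We use the interior gradient estimate for Poisson's equation (\cite[Section~3.4]{GT}, applied after mollification) on the ball $B$ of centre $\bx$ and radius $\jb{\br}/2$:
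\begin{equation}\label{eq:grad}
|\nabla V(\bx)|\le C\jb{\br}^{-1}\sup_B|V|+C\jb{\br}\sup_B|q|.
\end{equation}
Every $(x',\br')\in B$ satisfies $\jb{\br'}\ge\jb{\br}/2$, so the last term is exponentially small. As $V$ is bounded, $\nabla V=O(\jb{\br}^{-1})$. Therefore $V-\overline V=O(\jb{\br}^{-1})$, where the bar denotes the average in $x$ over one period.

On $\R^2$, the equation $-\Delta u=4\pi\overline q$ is solved both by $\overline V$ and by
\[
-2\int_{\R^2}\overline q(\br')\log|\br-\br'|\,d\br'=-2\Big(\int_{\R^2}\overline q\Big)\log|\br|+O(|\br|^{-1}),\qquad|\br|\to\infty.
\]
The expansion holds because $\log(|\br-\br'|/|\br|)=O(|\br'|/|\br|)$ for $|\br'|\le|\br|/2$, while the other $\br'$ contribute an exponentially small amount. The two solutions differ by a harmonic function of at most logarithmic growth, hence by a constant. Since $\overline V\to0$, this constant and $\int\overline q$ both vanish. Thus $\overline V$ and $V$ are $O(\jb{\br}^{-1})$. Inserting this in~\eqref{eq:grad} gives $\nabla V=O(\jb{\br}^{-2})$.\qed

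\subsection{Proof of Lemma~\ref{lem:per}}
\label{pf:per}

The kinetic energy per cell is finite, so $\sqrt{\rho_\gamma}\in H^1(\Gamma)$ and $q=\rho_\gamma-\mu\in L^2(\Gamma)$. The function $G_0=G+\frac2a\log\jb{\br}$ is also in $L^2(\Gamma)$. This follows from Parseval's identity, since $\log(|\br|/\jb{\br})\in L^2(\R^2)$ and $\|K_0(n|\cdot|)\|^2_{L^2(\R^2)}=Cn^{-2}$. As $\int_\Gamma q=0$,
\[
V(\bx)=(q\star_\Gamma G_0)(\bx)-\frac2a\int_\Gamma q(\bx')\big(\log\jb{\br-\br'}-\log\jb{\br}\big)\,d\bx'.
\]
The first term is a convolution of two $L^2$ functions, so it is bounded and vanishes at infinity. The same is true of the second by dominated convergence, because the bracket is bounded by $|\br'|$ and tends to $0$ as $|\br|\to\infty$.

The projector $P=\one_{(-\infty,\epsilon]}(H)$ has $Z$ electrons per cell and finite kinetic energy per cell. By Lemma~\ref{lem:local} its density decays exponentially, so its energy~\eqref{eq:per} is finite. Differentiating the energy along the segment from $\gamma$ to $P$, and using $\uTr(P-\gamma)=0$, we get
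\[
0\le\uTr\big((H-\epsilon)(P-\gamma)\big)=-\uTr\big(|H-\epsilon|\,(P^\perp\gamma P^\perp+P(1-\gamma)P)\big).
\]
Since $|H-\epsilon|\ge c$, the nonnegative operators $P^\perp\gamma P^\perp$ and $P(1-\gamma)P$ vanish. Hence $\gamma=P$.\qed

\subsection{Proof of Proposition~\ref{prop:gap}}
\label{pf:gap}

Suppose that $\lambda\in I\cap\sigma_{\rm ess}(H_\chi)$. Take $u_n\in H^2$ with $\|u_n\|_{L^2}=1$, $u_n\rightharpoonup0$ and $(H_\chi-\lambda)u_n\to0$. This sequence is bounded in $H^2$, so it tends to $0$ in $L^2_{\rm loc}$. For $\ell\ge1$, let $j_L=j(x/\ell)$ and $j_R=1-j_L$. Then
\[
(H_s-\lambda)j_su_n=j_s(H_\chi-\lambda)u_n+j_s(V_s-V_\chi)u_n-\tfrac12[\Delta,j_s]u_n.
\]
The bounded function $j_s(V_s-V_\chi)$ vanishes for large $|x|$ and tends to $0$ as $|\br|\to\infty$. Hence the first two terms on the right tend to $0$ in $L^2$. The third has norm at most $C/\ell$. With $d=\mathrm{dist}(\lambda,\sigma(H_L)\cup\sigma(H_R))>0$, we obtain
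\[
d\le\sum_sd\,\|j_su_n\|_{L^2}\le\sum_s\|(H_s-\lambda)j_su_n\|_{L^2}\le C/\ell+o(1)\qquad(n\to\infty).
\]
This is impossible for large $\ell$.\qed

\subsection{Proof of Lemma~\ref{lem:Phi}}
\label{pf:Phi}

A harmonic function in $L^6(\R^3)$ vanishes by the mean value property, which gives uniqueness. For existence, set
\[
\Theta(\bx)=j(x/\jb{\br}),\qquad\widetilde V=\Theta V_L+(1-\Theta)V_R,\qquad\Omega=\big\{|x|\le(1+a_L+a_R)\jb{\br}\big\}.
\]
Outside $\Omega$ we have $\Theta=\chi^2=\one_{x\le0}$. In $\Omega$ we have $\jb{\bx}\le C\jb{\br}$, $\nabla\Theta=O(\jb{\br}^{-1})$ and $\Delta\Theta=O(\jb{\br}^{-2})$. Lemma~\ref{lem:V} therefore gives
\begin{equation}\label{eq:Vdiff}
V_\chi-\widetilde V=(\chi^2-\Theta)(V_L-V_R)=O(\jb{\bx}^{-1})
\end{equation}
and $2\nabla\Theta\cdot\nabla(V_L-V_R)+(V_L-V_R)\Delta\Theta=O(\jb{\bx}^{-3})$. By Leibniz's rule and the Poisson equations of the leads,
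\[
f:=\mu_J-\rho_\chi-\frac1{4\pi}\Delta\widetilde V=v+(\one_{x\le0}-\Theta)(\mu_L-\mu_R)+g+O(\jb{\bx}^{-3}),
\]
where $g=\Theta\rho_L+(1-\Theta)\rho_R-\rho_\chi$.

The second term on the right is bounded and has compact support. For $g$ we use Lemma~\ref{lem:local}, with $\lambda$ slightly below $\epsilon_F$. Its second part gives $|g|\le C\rme^{-c|\br|}$ everywhere, and hence $|g|\le C\rme^{-c|x|}$ in $\Omega$. Outside $\Omega$, $g$ equals $\rho_L-\rho_\chi$ for $x<0$ and $\rho_R-\rho_\chi$ for $x>0$. Since $V_\chi=V_L$ for $x\le-a_L/2$ and $V_\chi=V_R$ for $x\ge a_R/2$, the first part gives $|g|\le C\rme^{-c|x|}$ there too. Thus $g=O(\rme^{-c|\bx|})$, and $f\in L^{6/5}(\R^3)\subset\cC$.

By~\eqref{eq:nu} and~\eqref{eq:Vdiff}, the function $\Phi_\chi=f\coul+(V_\chi-\widetilde V)$ solves the equation and belongs to $\cW$.\qed

\subsection{Proof of Lemma~\ref{lem:states}}
\label{pf:states}

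\paragraph{The off-diagonal block.}
If $W=O(\jb{\bx}^{-1})$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:WP}
\|WP\|_{\gS_2}^2=\int_{\R^3}W^2\rho_\chi\le C\int_{\R^3}\jb{x}^{-2}\rme^{-c|\br|}\,d\bx<\infty.
\end{equation}
Next let $W\in C_c^\infty$, and let $R$ be the resolvent of $H_\chi$. Then
\[
[R,W]=R[H_\chi,W]R=-\frac12\sum_{k=1}^3\Big((R\partial_k)\big((\partial_kW)R\big)+\big(R(\partial_kW)\big)(\partial_kR)\Big).
\]
By~\eqref{eq:std}, each product has one bounded factor and one factor of Hilbert--Schmidt norm at most $C\|\nabla W\|_{L^2}$. Integrating over the contour and using $P^\perp WP=P^\perp[W,P]$, we get
\begin{equation}\label{eq:comm}
\|P^\perp WP\|_{\gS_2}\le C\|\nabla W\|_{L^2}.
\end{equation}
This extends to $W\in\cC'$ by density, since $\|WP\|\le C\|W\|_{L^6}$.

\paragraph{The density.}
Let $\zeta\in C_c^\infty$ be real. As $\zeta P$ and $Q$ are Hilbert--Schmidt, each term of $Q=Q^{++}+Q^{--}+PQP^\perp+P^\perp QP$ is trace class after multiplication by $\zeta$ on both sides. Given $W\in C_c^\infty$, choose $\zeta=1$ on its support. Cyclicity of the trace gives
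\[
\int_{\R^3}W\rho_Q=\Tr(W\zeta Q\zeta)=\Tr\big(W(Q^{++}+Q^{--})\big)+2\re\Tr(P^\perp WP\,Q)=\Tr_\chi(WQ).
\]
By~\eqref{eq:std} and~\eqref{eq:comm}, the right side is a continuous linear form of $W\in\cC'$. This proves the second item.

\paragraph{Independence of $\chi$.}
For $\gamma\in\cB$ and $Q=\gamma-P$, expanding the products shows that
\begin{equation}\label{eq:N}
N:=Q^{++}-Q^{--}=P^\perp\gamma P^\perp+P(1-\gamma)P=Q^2+(\gamma-\gamma^2).
\end{equation}
The last two expressions are sums of nonnegative operators. Hence
\begin{equation}\label{eq:S}
Q\in\cK_\chi\iff\Lambda N\Lambda\in\gS_1\iff\Lambda(\gamma-\gamma_\chi)\in\gS_2\ \text{ and }\ \Lambda(\gamma-\gamma^2)^{1/2}\in\gS_2.
\end{equation}
It therefore suffices to show that $\Lambda(P_1-P_2)\in\gS_2$ for two reference states $P_i=\gamma_{\chi_i}$. By~\eqref{eq:Vdiff}, $W=V_{\chi_1}-V_{\chi_2}$ is $O(\jb{\bx}^{-1})$. The resolvents $R_i$ of $H_{\chi_i}$ satisfy $R_1-R_2=R_2WR_1$ and $[R_i,P_i]=0$. Since $P_1-P_2=(P_1-P_2)P_1+P_2(P_1-P_2)$, we obtain, on a common contour,
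\[
\Lambda(P_1-P_2)=\frac1{2\pi\rmi}\oint\Lambda R_2\,(WP_1+P_2W)\,R_1\,dz.
\]
This operator is Hilbert--Schmidt by~\eqref{eq:WP}.\qed

\subsection{Proof of Proposition~\ref{prop:lin}}
\label{pf:lin}

By Proposition~\ref{prop:gap} and~\eqref{eq:std}, $0\notin\sigma_{\rm ess}(A)$. So $\operatorname{Ker}A$ is a finite-dimensional subspace of $H^2$.

\paragraph{Lower semicontinuity.}
Let $M=P^\perp AP^\perp-PAP$. We claim that, as forms on $H^1$,
\begin{equation}\label{eq:M}
M=\Lambda T\Lambda+F,\qquad T\text{ bounded},\quad T\ge c>0,\quad F=F^*\text{ of finite rank}.
\end{equation}
Indeed, $M=(P^\perp-P)(H_\chi-\kappa)+P^\perp WP^\perp-PWP$. The first term agrees with $M_0=|H_\chi-\kappa|+\one_{\{\kappa\}}(H_\chi)$ except on the spectral subspace of $H_\chi$ for the closed interval between $\kappa$ and $\epsilon_F$. By Proposition~\ref{prop:gap}, this subspace has finite dimension, and $M_0$ is bounded below by a positive multiple of $1+|H_\chi|$. Thus $M_0\ge2c\Lambda^2$ for some $c>0$. Moreover $K=\Lambda^{-1}(M-M_0)\Lambda^{-1}$ is compact, by~\eqref{eq:std} and the boundedness of $P$ on $H^1$. As $\Lambda^{-1}$ has dense range, there is a self-adjoint $F$ of finite rank with $\|K-\Lambda^{-1}F\Lambda^{-1}\|\le c$. This proves~\eqref{eq:M}.

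For $\gamma\in\cS$, let $Q$ and $N$ be as in~\eqref{eq:N}, and put $t=\Tr(\Lambda N\Lambda)$. By~\eqref{eq:N}, $0\le N\le1$ and $\|Q\|_{\gS_2}^2\le t$. From~\eqref{eq:tr} and~\eqref{eq:M},
\begin{equation}\label{eq:L}
\cL_W(\gamma)=\Tr(T\,\Lambda N\Lambda)+\Tr(FN)+2\re\Tr(P^\perp WP\,Q)\ \ge\ ct-C-C\sqrt t.
\end{equation}
Now let $\gamma_n\to\gamma$ weakly in $\cB$, with $\cL_W(\gamma_n)$ bounded above. Then the corresponding $t_n$ are bounded. Since $N$ is affine in $\gamma$, it follows that $\Lambda N_n\Lambda\to\Lambda N\Lambda$ in the weak operator topology, and $Q_n\rightharpoonup Q$ in $\gS_2$. By Fatou's lemma for nonnegative operators, $\Lambda N\Lambda\in\gS_1$, so $\gamma\in\cS$ by~\eqref{eq:S}. Fatou's lemma also gives $\Tr(T\Lambda N\Lambda)\le\liminf\Tr(T\Lambda N_n\Lambda)$, and the other two terms in~\eqref{eq:L} converge. Thus $\cL_W$ is lower semicontinuous. As $\cB$ is compact and $\cL_W(P)=0$, it has a minimizer, and all its minimizers lie in $\cS$.

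\paragraph{Every minimizer has the form~\eqref{eq:aufbau}.}
Let $\mathfrak a(f,g)=\langle f,Ag\rangle$ be the sesquilinear form of $A$ on $H^1$. Suppose that $\gamma\in\cS$, that $Y=\sum_k|f_k\rangle\langle g_k|$ is a finite sum with $f_k,g_k\in H^1$, and that $\gamma+Y\in\cB$. The definitions of $\cK_\chi$ and $\Tr_\chi$ then give
\begin{equation}\label{eq:finite}
\gamma+Y\in\cS,\qquad\cL_W(\gamma+Y)-\cL_W(\gamma)=\sum_k\mathfrak a(g_k,f_k).
\end{equation}

Let $\gamma$ be a minimizer and let $f\in H^1$ with $\|f\|_{L^2}=1$. Note that $\gamma=P+Q$ maps $L^2$ into $H^1$. The operator $U_\theta=1+(\rme^{\rmi\theta}-1)|f\rangle\langle f|$ is unitary, and~\eqref{eq:finite} gives
\[
0\le\cL_W(U_\theta\gamma U_\theta^*)-\cL_W(\gamma)=-2\theta\operatorname{Im}\mathfrak a(\gamma f,f)+O(\theta^2).
\]
So $\mathfrak a(\gamma f,f)$ is real. By polarization, $\mathfrak a(\gamma f,g)=\mathfrak a(f,\gamma g)$ for all $f,g\in H^1$. Taking $g\in H^2$ shows that $\gamma g\in H^2$ and $A\gamma g=\gamma Ag$. Hence $\gamma$ commutes with the spectral projectors of $A$.

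Next, $\gamma-|\gamma f\rangle\langle\gamma f|\ge\gamma-\gamma^2\ge0$, so this operator is in $\cB$. In the same way, $\gamma+|(1-\gamma)f\rangle\langle(1-\gamma)f|\in\cB$. By~\eqref{eq:finite},
\[
\mathfrak a(\gamma f,\gamma f)\le0\le\mathfrak a\big((1-\gamma)f,(1-\gamma)f\big).
\]
If $f$ lies in the range of $\one_{(0,\infty)}(A)$, then so does $\gamma f$, and the first inequality forces $\gamma f=0$. If $f$ lies in the range of $\one_{(-\infty,0)}(A)$, the second forces $(1-\gamma)f=0$. Functions in $H^1$ are dense in both ranges, so $\gamma$ has the form~\eqref{eq:aufbau}.

\paragraph{Every operator of the form~\eqref{eq:aufbau} is a minimizer.}
Let $\gamma'$ be such an operator, and let $\gamma$ be a minimizer. By the previous step, $Y=\gamma'-\gamma$ is self-adjoint with range in $\operatorname{Ker}A$. Then~\eqref{eq:finite} gives $\gamma'\in\cS$ and $\cL_W(\gamma')=\cL_W(\gamma)$.\qed

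\subsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}

For $\gamma=\gamma_\chi+Q\in\cS$, let $\mathcal F_\chi(\gamma)$ be the quantity minimized in~\eqref{eq:min}. Set $\mathcal F_\chi=+\infty$ on $\cB\setminus\cS$.

\paragraph{Existence.}
By~\eqref{eq:legendre} and Lemma~\ref{lem:states},
\[
\mathcal F_\chi=\sup_{W\in\cC'}\Big\{\cL_{W-\Phi_\chi}-\frac1{8\pi}\|\nabla W\|_{L^2}^2\Big\}.
\]
By Lemma~\ref{lem:Phi} and Proposition~\ref{prop:lin}, this is a supremum of lower semicontinuous functions on the compact set $\cB$. It is finite at $\gamma_\chi$, so it attains its minimum on $\cS$.

\paragraph{Self-consistent equation and uniqueness of the density.}
Let $\gamma=\gamma_\chi+Q\in\cS$ and $W=\rho_Q\coul-\Phi_\chi\in\cW$. For every $\gamma'\in\cS$, expanding the quadratic term gives
\begin{equation}\label{eq:expand}
\mathcal F_\chi(\gamma')-\mathcal F_\chi(\gamma)=\cL_W(\gamma')-\cL_W(\gamma)+\frac12D(\rho_{\gamma'}-\rho_\gamma,\rho_{\gamma'}-\rho_\gamma).
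\end{equation}
If $\gamma$ minimizes $\cL_W$, it therefore minimizes $\mathcal F_\chi$. The converse follows on replacing $\gamma'$ by $\gamma+\tau(\gamma'-\gamma)$ and letting $\tau\downarrow0$. Since $H_\chi+W=H_Q$, Proposition~\ref{prop:lin} now gives the second item. If $\gamma$ and $\gamma'$ both minimize $\mathcal F_\chi$, the left side of~\eqref{eq:expand} vanishes and $\cL_W(\gamma')\ge\cL_W(\gamma)$. Hence $\rho_{\gamma'}=\rho_\gamma$.

\paragraph{Independence of the reference state.}
The set $\cS$ does not depend on $\chi$, by Lemma~\ref{lem:states}. Fix $\gamma\in\cS$, and let
\[
U_\chi=V_\chi+(\rho_\gamma-\rho_\chi)\coul-\Phi_\chi
\]
be the potential of $H_Q$ for $Q=\gamma-\gamma_\chi$. By~\eqref{eq:nu},
\[
-\Delta U_\chi=4\pi(\rho_\gamma-\mu_J).
\]
Thus $U_{\chi_1}-U_{\chi_2}$ is harmonic for any $\chi_1,\chi_2\in\mathcal X$. It belongs to $L^6(\R^3)$ by~\eqref{eq:Vdiff} and Lemma~\ref{lem:Phi}, so it vanishes. Consequently~\eqref{eq:scf} is the same condition on $\gamma\in\cS$ for every $\chi$. Since this condition characterizes the ground states, the third item follows.\qed

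\end{document}
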